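\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ingredient}{Theorem}
\renewcommand{\theingredient}{\Alph{ingredient}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
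\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\hh}{\mathbf{h}^1}

\title{On the blow-up locus of Fueter maps for generic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\vspace{-2em}

\begin{abstract}
We describe the blow-up locus of a bounded-energy sequence of Hamiltonian-perturbed Fueter maps whose limiting Hamiltonian avoids a fixed set of infinite codimension. With no assumption on the limiting map or on the bubbles, we show that this locus is totally disconnected and equals the closure of the set of non-removable singularities. Hence the convergence is smooth wherever the limit is smooth, and no energy is lost if the limit is smooth off a closed set of length zero. This strengthens a theorem of Rzemieniecki, who assumed that the limit is smooth everywhere and that the bubbles attach to it. We prove that attachment always holds, and we replace transversality by a local counting argument which needs no deformation theory for singular maps. The target need not be compact, provided the maps stay in a compact set.
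\end{abstract}

\section{Introduction}

Let $(M,g_M)$ be a closed Riemannian $3$--manifold and $(X,g_X,I_1,I_2,I_3)$ a hyperk\"ahler manifold, possibly non-compact. For $\xi\in\bR^3$ put $I_\xi=\sum_a\xi_aI_a$ and $\omega_\xi=g_X(I_\xi\,\cdot\,,\cdot)$. We fix a fiberwise isometry $\cI$ from the unit tangent bundle of $M$ to the twistor sphere $\{I_\xi : |\xi|=1\}$, extend it linearly, and write $v_\xi$ for the vector field with $\cI(v_\xi)=I_\xi$. The orthonormal frame $(v_1,v_2,v_3)$ orients $M$. Let $\cP=C^\infty(M\times X,\bR)$ with its Fr\'echet topology. Given $H\in\cP$, an \textbf{$H$--Fueter map} is a map $f$ from an open subset of $M$ to $X$ such that
\begin{equation}\label{eq:fueter}
  \sum_{a=1}^3 I_a\,Tf(v_a)=\nabla H(\,\cdot\,,f),
\end{equation}
where the gradient is taken along $X$.

This nonlinear Dirac equation goes back to Taubes \cite{Ta99}. Hohloch--Noetzel--Salamon \cite{HNS09} built a Floer theory from its solutions for compact flat $X$, and it underlies the program of Doan--Rezchikov \cite{DR22}. For curved targets the spaces of solutions can fail to be compact. Walpuski \cite{W17} analyzed this failure, following Lin \cite{Li99}, and asked what happens for generic data.

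We call $(f_i,H_i)$ an \textbf{admissible sequence} if $H_i\to H$ in $\cP$, each $f_i\in C^\infty(M,X)$ is an $H_i$--Fueter map, the energies $\int_M|Tf_i|^2$ are bounded, and all images lie in one compact set $X_0\subset X$. By \cite{W17}, the following holds along a subsequence, to which we always pass.\footnote{The theorem is stated in \cite{W17} for a compact target and a fixed perturbation. It is deduced there from the a priori estimates \eqref{eq:mono} and \eqref{eq:epsreg} below, whose constants depend only on bounds for the geometry and for the perturbation along the image. These bounds are uniform for an admissible sequence.}
\begin{itemize}
  \item The measures $|Tf_i|^2\vol$ converge weakly to a measure $\mu$, and $\Theta(x)=\lim_{r\to0}\mu(B_r(x))/2r$ exists everywhere and is bounded. The \textbf{blow-up locus} $S=\{\Theta>0\}$ is closed and $\cH^1$--rectifiable, $\cH^1(S)<\infty$, and $\Theta\geq\epsilon_0$ on $S$ for a constant $\epsilon_0>0$.
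  \item The maps $f_i$ converge weakly in $W^{1,2}$, and in $C^\infty_\loc(M\setminus S)$, to a map $f$ which solves \eqref{eq:fueter} on $M\setminus S$. Moreover $\mu=|Tf|^2\vol+\nu$ with $\nu=\Theta\,\cH^1\lfloor S$.
  \item One has $S=\Gamma\cup\sing(f)$. Here $\Gamma=\operatorname{supp}\nu$ is the \textbf{bubbling locus}, and
  \[
    \sing(f)=\Big\{x\in M : \limsup_{r\to0}\frac1r\int_{B_r(x)}|Tf|^2>0\Big\}
  \]
  is a set of non-removable singularities with $\cH^1(\sing(f))=0$.
\end{itemize}
Holomorphic spheres bubble off along $\Gamma$, and Bellettini--Tian \cite{BT19} showed that they account for all of $\nu$; see also \cite{LR02}, \cite{Wa03}.

A subset of $\cP$ has \textbf{infinite codimension} if, for every compact manifold $K$, the families which avoid it form a residual subset of $C^\infty(K,\cP)$. Rzemieniecki \cite[Theorem 1.1]{Rz26} proved, for closed $X$, that $H$ lies in a set of infinite codimension whenever
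\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
  \item the limit $f$ extends smoothly to all of $M$, and
  \item the set of $x\in\Gamma$ at which a bubble passes through $f(x)$ has positive $\cH^1$--measure.
\end{enumerate}
Our main result assumes neither condition.

\begin{theorem}\label{thm:main}
There is a subset $\cP^\times\subset\cP$ of infinite codimension with the following property. For every admissible sequence whose limiting Hamiltonian is not in $\cP^\times$, the blow-up locus $S$ is totally disconnected and
\[
  S=\overline{\sing(f)}.
\]
\end{theorem}

\begin{cor}\label{cor:main}
Consider an admissible sequence with $H\notin\cP^\times$.
\begin{enumerate}[label=\textnormal{(\alph*)},topsep=2pt,itemsep=0pt]
  \item If $f$ extends smoothly to an open set $U\subset M$, then $f_i\to f$ in $C^\infty_\loc(U)$.
  \item If $f$ extends smoothly to the complement of a closed $\cH^1$--null set, then $\Gamma=\emptyset$ and $f_i\to f$ strongly in $W^{1,2}$.
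  \item The conclusion of \textnormal{(b)} also holds if the distributions $d(f^*\omega_a)$, $a=1,2,3$, are measures.
\end{enumerate}
\end{cor}

The case $U=M$ of (a) is the theorem of \cite{Rz26} with (ii) removed and without compactness of $X$; both improvements were anticipated there. More generally, (a) says that a single point of $\Gamma$ near which $f$ is smooth forces $H\in\cP^\times$, however singular $f$ is elsewhere. The exceptional set cannot be dispensed with: in an example of Hohloch--Noetzel--Salamon, recalled in \cite[Section 1]{W17}, $H=0$, the limit is constant and $S$ is a Hopf circle in $S^3$.

The proof runs as follows. If $S$ is not totally disconnected, a density argument produces a ball in which $f$ is smooth and $S$ is an integral curve of some $v_\xi$. Next we show that bubbles always attach to the limit. Indeed, a long neck would have to cross a region of $X$ free of bubbles; no energy concentrates in such a region, and a Hardy space estimate then prevents the crossing. So $f$ maps an arc of the curve into the locus swept out by rational curves. As in \cite{Rz26}, this locus is small, and we can take the image to lie in one of countably many hypersurfaces. Finally, for generic $H$ not even a \emph{local} solution of \eqref{eq:fueter} maps such an arc into such a hypersurface. The reason is that there are $2^n$ distinguishable perturbations at frequency $n$, whereas local solutions can be recorded to any polynomial accuracy with $o(n)$ bits.

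Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to four statements, Theorems~\ref{thm:A}--\ref{thm:D}, which the later sections prove. We close the introduction with two remarks on the scope of the result.

\begin{rem}
Among the facts recalled in \cite[Section 1]{Rz26}, with a reference to \cite{BT19}, is that $f$ extends smoothly to the complement of the null set $\sing(f)$. Granting this, Corollary~\ref{cor:main}(b) applies to every admissible sequence, and bubbling has infinite codimension outright. We do not rely on that statement. For $\sing(f)$ defined by densities it is listed as a conjecture in \cite{W17}, and we know no proof of it: the usual $\epsilon$--regularity argument needs a monotonicity formula, which a weak limit need not inherit (compare \cite{DLL03}). Without it, the present article leaves one form of bubbling open for $H\notin\cP^\times$. The locus $S$ could be a totally disconnected set of positive length in which $\sing(f)$ is dense, with some $d(f^*\omega_a)$ of infinite mass. We also do not exclude singularities which form without loss of energy.
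\end{rem}

\begin{rem}
Theorem~\ref{thm:B} below holds for every $H$ and shows that (ii) is automatic under (i) as soon as $\Gamma\neq\emptyset$. We do not claim the stronger no-neck property discussed in \cite{Rz26}, that all bubbles at a point form a connected set.
\end{rem}

\section{Proof of the main theorem}\label{sec:main}

We first state the four ingredients. The energy of a sphere is $E(\sigma)=\int|T\sigma|^2$.

\begin{definition}
For $\xi\in S^2$, let $\Rat(X,I_\xi)$ be the union of the images of all non-constant holomorphic maps $\sigma:\bP^1\to(X,I_\xi)$. Let $\Rat_\Lambda(X_0,I_\xi)$ be the union over those with image in $X_0$ and $E(\sigma)\leq\Lambda$. Neither set changes when $\xi$ is replaced by $-\xi$.
\end{definition}

\begin{ingredient}\label{thm:A}
For compact $X_0\subset X$ and $\Lambda>0$, the set $\Rat_\Lambda(X_0,I_\xi)$ is compact, and it is empty for all but finitely many $\xi\in S^2$. Moreover, $\bigcup_\xi\Rat(X,I_\xi)$ is contained in a countable union of embedded real hypersurfaces $Z_k\subset X$.
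\end{ingredient}

The next two ingredients concern an arbitrary admissible sequence. At $\cH^1$--almost every $x\in S$ there is $\xi=\xi(x)\in S^2$, unique up to sign, such that $v_\xi$ spans the approximate tangent line $T_xS$. Complete $\xi$ to a positive orthonormal basis of $\bR^3$. The corresponding basis of $T_xM$ gives normal coordinates $y=(t,z)\in\bR\times\bC$ at $x$, in which $T_xS$ is the $t$--axis.

\begin{definition}
A \textbf{bubble at $x$} is a non-constant holomorphic map $\sigma:\bP^1\to(X,-I_\xi)$ such that the maps $f_{i_k}(y_k+\rho_k\,\cdot\,)$ converge in $L^2_\loc(\bR^3)$ to $(t,z)\mapsto\sigma(z)$, for some $i_k\to\infty$, $y_k\to0$ and $\rho_k\searrow0$. A \textbf{limiting value of $f$ at $x$} is a point $p\in X$ such that $f(r_k\,\cdot\,)\to p$ in $L^2_\loc(\bR^3)$ for some $r_k\searrow0$.
\end{definition}

By the Poincar\'e inequality, limiting values exist if $x\notin\sing(f)$. If $f$ is continuous at $x$, the only one is $f(x)$.

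\begin{ingredient}\label{thm:B}
For $\cH^1$--almost every $x\in S$, every limiting value of $f$ at $x$ lies on a bubble at $x$. All bubbles lie in $X_0$ and have energy at most a constant $\Lambda$ depending only on the sequence.
\end{ingredient}

\begin{ingredient}\label{thm:C}
\begin{enumerate}[label=\textnormal{(\arabic*)},topsep=2pt,itemsep=0pt]
  \item If $S$ is totally disconnected, then $S=\overline{\sing(f)}$.
  \item Otherwise there are an open set $U\subset M$ to which $f$ extends smoothly, a vector $\xi\in S^2$, and an integral curve $\gamma:J\to S\cap U$ of $v_\xi$ on a non-empty open interval $J$.
\end{enumerate}
\end{ingredient}

The last ingredient makes no reference to sequences.

\begin{definition}
Let $v$ be a nowhere vanishing vector field on $M$ and $Z\subset X$ an embedded real hypersurface. Denote by $\cP(v,Z)$ the set of $H\in\cP$ for which there are an open set $U\subset M$, a smooth $H$--Fueter map $u:U\to X$, and an integral curve $\gamma:J\to U$ of $v$ on a non-empty open interval, such that $u(\gamma(J))\subset Z$.
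\end{definition}

\begin{ingredient}\label{thm:D}
The set $\cP(v,Z)$ has infinite codimension.
\end{ingredient}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:A} and an exhaustion of $X$, only countably many $\xi$ have $\Rat(X,I_\xi)\neq\emptyset$. Let $\cP^\times$ be the union of the sets $\cP(v_\xi,Z_k)$ over these $\xi$ and all $k$. It has infinite codimension by Theorem~\ref{thm:D}.

By Theorem~\ref{thm:C}(1), it suffices to show that $H\in\cP^\times$ whenever $S$ is not totally disconnected. In that case take $U$, $\xi$ and $\gamma$ from Theorem~\ref{thm:C}(2). For almost every $s\in J$, the line $T_{\gamma(s)}S$ is spanned by $v_\xi$, so Theorem~\ref{thm:B} gives
\[
  f(\gamma(s))\in\Rat_\Lambda(X_0,I_\xi).
\]
This set is closed and $f\circ\gamma$ is continuous, so the inclusion holds for all $s\in J$. Each $Z_k$ is a countable union of compact sets, whose preimages under $f\circ\gamma$ are closed and together cover $J$. By Baire's theorem one of these preimages contains an interval. Hence $H\in\cP(v_\xi,Z_k)$ for some $k$.
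\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $f$ extends smoothly to $U$, then $\sing(f)$ misses $U$, and therefore so does $S$. This proves (a). In case (b) it follows that $\cH^1(S)=0$, so $\nu=0$. Then the energies converge, and $Tf_i\to Tf$ almost everywhere, so the convergence is strong. In case (c), $\nu=0$ by Proposition~\ref{prop:charge} below.
\end{proof}

\section{Holomorphic spheres in hyperk\"ahler manifolds}

This section proves Theorem~\ref{thm:A}. The countability of the directions is due to Verbitsky \cite{Ve04}, and a finiteness statement appears in \cite{W17}. For closed $X$ the covering by hypersurfaces follows from \cite[Theorem A]{Rz26}, which is proved with cycle spaces. We use the classical argument with the holomorphic symplectic form, as it does not need compactness.

We shall use Gromov compactness \cite[Chapter 5]{MS12} in the following form.

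\begin{theorem}\label{thm:gromov}
Let $\sigma_j$ be non-constant $I_\xi$--holomorphic spheres in $X_0$ with $E(\sigma_j)\leq\Lambda$, and let $p_j\in\sigma_j(\bP^1)$ converge to $p$. Along a subsequence there are M\"obius transformations $\psi_j$ such that $\sigma_j\circ\psi_j$ converges, locally uniformly off a finite set, to a non-constant holomorphic sphere $\sigma$ through $p$ with $E(\sigma)\leq\Lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Compactness is immediate from Theorem~\ref{thm:gromov}. Choose a compact domain $X_1\supset X_0$ with smooth boundary. An $I_\xi$--holomorphic sphere satisfies $\int\sigma^*\omega_a=\frac12\xi_aE(\sigma)$, so its class in $H_2(X_1;\bR)$ determines $\xi$. The integral over $\sigma$ of any fixed closed $2$--form on $X_1$ is bounded by a multiple of $E(\sigma)$. Hence the spheres in question represent only finitely many points of the integral lattice, and only finitely many $\xi$ occur.

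It remains to cover $\Rat(X,I_\xi)$ for a fixed $\xi$. By Douady's theorem \cite{Do66}, the holomorphic maps $\bP^1\to(X,I_\xi)$ with the compact-open topology form a complex space on which evaluation is holomorphic. This space is second countable. So the non-constant maps form a countable union of complex manifolds $B$, each with a holomorphic evaluation map $e:B\times\bP^1\to X$.

Let $\Omega$ be a holomorphic symplectic form on $(X,I_\xi)$. For $\sigma\in B$ and $\eta\in T_\sigma B$, the expression $\Omega(Te(\eta),T\sigma(\cdot))$ is a holomorphic $1$--form on $\bP^1$, and therefore vanishes. Thus the image of $T_{(\sigma,z)}e$ is $\Omega$--orthogonal to the image of $T_z\sigma$. The latter is non-zero on a dense set, so $e$ is nowhere a submersion.

Finally, the image of a nowhere submersive holomorphic map from a connected complex manifold lies in countably many submanifolds of positive codimension. On the open set where the rank is maximal this is the constant rank theorem. The complement is a countable union of complex manifolds of smaller dimension, to which we apply induction. Every submanifold of positive codimension is covered by countably many real hypersurfaces.
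\end{proof}

\section{The defect measure and the limiting map}

Fix an admissible sequence and a proper embedding $X\subset\bR^N$. We recall the two a priori estimates of \cite[Sections 2 and 3]{W17}. There are $c,r_0>0$ such that, for all $i$, all $x\in M$ and $0<s\leq r\leq r_0$,
\begin{equation}\label{eq:mono}
  \frac1s\int_{B_s(x)}|Tf_i|^2\leq\frac{e^{cr}}r\int_{B_r(x)}|Tf_i|^2+cr,
\end{equation}
and, after decreasing $\epsilon_0$,
\begin{equation}\label{eq:epsreg}
  \epsilon:=\frac1r\int_{B_r(x)}|Tf_i|^2\leq\epsilon_0
  \quad\Longrightarrow\quad
  \sup_{B_{r/4}(x)}|Tf_i|^2\leq c\,(\epsilon r^{-2}+1).
\end{equation}
Inequality \eqref{eq:mono} passes to the limit measure $\mu$.

For a solution $u$ of \eqref{eq:fueter} write $u_a=Tu(v_a)$. Multiplying the equation by $-I_1$ gives
\begin{equation}\label{eq:solved}
  u_1=I_3u_2-I_2u_3-I_1\nabla H,
\end{equation}
and likewise for cyclic permutations of the indices.

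\subsection{The balancing condition}

The following is a version of the blow-up formula of Li--Tian \cite{LT98}; see \cite{BT19} and \cite{LZ23} for triholomorphic maps.

\begin{lemma}\label{lem:balance}
For $a,b\in\{1,2,3\}$ and $\phi\in C^\infty(M)$,
\begin{gather}
  \langle Tf_i(v_a),Tf_i(v_b)\rangle\vol\rightharpoonup\langle Tf(v_a),Tf(v_b)\rangle\vol+\tfrac12(\delta_{ab}-\xi_a\xi_b)\,\nu,\label{eq:tensor}\\
  \int_Md\phi\wedge f^*\omega_a=\frac12\int_S\xi_a\,d\phi(v_\xi)\,d\nu.\label{eq:balance}
\end{gather}
\end{lemma}

\begin{proof}
Define $\tau_{ab}(u)$ by $d\phi\wedge u^*\omega_a=\sum_b\tau_{ab}(u)\,d\phi(v_b)\vol$, so that $\tau_{a1}=\omega_a(u_2,u_3)$ and cyclically. Pair \eqref{eq:solved} with $u_1,u_2,u_3$. Up to errors $O(|Tu|)$ this yields
\[
  |u_1|^2=-\tau_{22}-\tau_{33},\qquad\langle u_1,u_2\rangle=\tau_{21},\qquad\langle u_1,u_3\rangle=\tau_{31}.
\]
Together with the cyclic permutations we obtain
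\[
  \tau_{ab}(u)=\langle u_a,u_b\rangle-\tfrac12|Tu|^2\delta_{ab}+O(|Tu|).
\]
For $u=f_i$ the error terms are bounded in $L^2$ and converge almost everywhere, hence in $L^1$.

Along any subsequence on which the left side of \eqref{eq:tensor} converges, its limit has the form $\langle Tf(v_a),Tf(v_b)\rangle\vol+A_{ab}\,\nu$, where $A$ is bounded, symmetric and of trace $1$. Since $f_i^*\omega_a$ is closed,
\begin{equation}\label{eq:prebalance}
  \int_Md\phi\wedge f^*\omega_a+\int_S\sum_b\big(A_{ab}-\tfrac12\delta_{ab}\big)\,d\phi(v_b)\,d\nu=0.
\end{equation}

Almost every $x\in S$ lies outside $\sing(f)$, is a Lebesgue point of $A$ for $\nu$, and is such that the rescalings of $\nu$ converge to $\Theta(x)\,\cH^1\lfloor T_xS$. At such a point take normal coordinates $y$ with $\partial_b=v_b$ at $x$. Insert $\phi=\Phi(y/r)$, with $\Phi\in C^\infty_c(\bR^3)$, into \eqref{eq:prebalance} and let $r\to0$. The first term tends to zero, leaving
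\[
  \sum_b\big(A_{ab}(x)-\tfrac12\delta_{ab}\big)\int_{T_xS}\partial_b\Phi\,d\cH^1=0.
\]
So every row of $A(x)-\frac12\mathrm{Id}$ is a multiple of $\xi(x)$. This matrix is symmetric with trace $-\frac12$, so it equals $-\frac12\xi\otimes\xi$. In particular $A$ does not depend on the subsequence, and both claims follow.
\end{proof}

We call $x\in S$ \textbf{typical} if it has the three properties used in the last paragraph.

\subsection{A regularity criterion}

Since we have no monotonicity formula for $f$, we assume smallness at all scales. The argument is of the type introduced by Evans \cite{Ev91}.

\begin{lemma}\label{lem:reg}
There is $\delta_0>0$ with the following property. Let $u:U\to X_0$ be a $W^{1,2}_\loc$ map which solves \eqref{eq:fueter} almost everywhere, where $U$ is open in $M$, or in Euclidean $\bR^3$ with $H=0$. Suppose that $s^{-1}\int_{B_s(y)}|Tu|^2\leq\delta_0$ for all balls in $U$ of radius less than some $r>0$. Then $u$ is smooth.
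\end{lemma}

\begin{proof}
Work in a coordinate ball so small that $|v_a-\partial_a|\leq\delta_0^{1/2}$. For $p\in X_0$ let $\Pi_p$ be the orthogonal projection of $\bR^N$ onto $T_pX$, and set
\[
  L_pw=\Big(\sum_aI_a(p)\Pi_p\partial_aw,\ (1-\Pi_p)\,dw\Big).
\]
The equation gives $|L_pu|\leq C(|u-p|+\delta_0^{1/2})|du|+C'$, where only $C'$ depends on $H$.

Write $\|\cdot\|_{q,B}$ for the $L^q$ norm with respect to normalized measure on $B$. The first component of $L_p$ is a constant coefficient Dirac operator on $\Pi_pu$. On a ball $B_s$, split $\Pi_pu$ into a harmonic function and the convolution of its image under this operator with the fundamental solution. The Calder\'on--Zygmund inequality then gives, for $\theta\leq\frac12$ and concentric balls,
\begin{equation}\label{eq:campanato}
  \|du\|_{3/2,B_{\theta s}}\leq C\|du\|_{3/2,B_s}+C\theta^{-2}\|L_pu\|_{3/2,B_s}.
\end{equation}

Let $m(y,r)$ be the supremum of $s\|du\|_{3/2,B_s(y')}$ over all balls $B_s(y')\subset B_r(y)$. It is finite by hypothesis. Suppose that $B_{2s}(y')\subset B_r(y)$. By the Poincar\'e and John--Nirenberg inequalities, a point $p\in X_0$ nearest to the mean of $u$ on $B_s(y')$ satisfies $\|u-p\|_{6,B_s(y')}\leq Cm(y,r)$. Also $s\|du\|_{2,B_s(y')}\leq C\delta_0^{1/2}$. By H\"older's inequality,
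\[
  s\|L_pu\|_{3/2,B_s(y')}\leq C\delta_0^{1/2}m(y,r)+C'r.
\]
Inserting this into \eqref{eq:campanato}, we find
\[
  m(y,\theta r/4)\leq C\big(\theta+\theta^{-1}\delta_0^{1/2}\big)m(y,r)+CC'\theta^{-1}r.
\]
Choose $\theta$ and then $\delta_0$ so that the first coefficient is at most $\frac12$. Iteration gives $m(y,r)=O(r^\alpha)$ locally uniformly for some $\alpha>0$, so $u$ is H\"older continuous by Morrey's lemma. In a chart of $X$, equation \eqref{eq:fueter} is now a linear elliptic system with H\"older coefficients and right-hand side. Elliptic bootstrapping finishes the proof.
\end{proof}

\section{Attachment of bubbles}

In this section we prove Theorem~\ref{thm:B}. We use the observation of Bellettini--Tian \cite{BT19} that the Laplacian of a solution is a sum of Jacobians up to lower order terms. Their $W^{2,1}$ estimate, which follows the scheme of \cite{LR02}, is a uniform bound. The additional point here is that, after localizing in the target away from the bubbles, the Hessian tends to zero.

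\subsection{Facts about Hardy spaces}

Let $\hh$ be the local Hardy space of $\bR^3$. We need the following.
\begin{enumerate}[label=(H\arabic*),topsep=2pt,itemsep=0pt]
  \item For $b,c\in C^\infty_c(\bR^n)$, the coefficients of $db\wedge dc$ have norm at most $C\|db\|_{L^2}\|dc\|_{L^2}$ in the real Hardy space \cite{CLMS93}. By duality \cite{FS72}, for $a,b,c\in C^\infty_c(\bR^2)$,
  \[
    \Big|\int a\,db\wedge dc\Big|\leq C\|a\|_{\BMO}\|db\|_{L^2}\|dc\|_{L^2}.
  \]
  \item The real Hardy space, and the space of $L^2$ functions supported in a fixed ball, embed in $\hh$, and $\hh$ embeds in $L^1$. Pseudodifferential operators of class $S^0_{1,0}$ are bounded on $\hh$, with norm controlled by finitely many seminorms of the symbol \cite{Go79}. This applies to multiplication by functions in $C^\infty_c$ and to $\partial_a\partial_b(1-\Delta)^{-1}$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:B}}

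By \eqref{eq:mono}, the ratios $s^{-1}\int_{B_s(y)}|Tf_i|^2$ are bounded independently of $i$, $y$ and $s\leq r_0$. This bound is inherited by limits of rescalings, which gives the energy bound $\Lambda$ for bubbles.

Fix a typical point $x$. Rotating $(I_a)$ and $(v_a)$ by the same element of $SO(3)$, we may assume $\xi(x)=(1,0,0)$. Let $R_x$ be the union of the images of the bubbles at $x$.

\begin{lemma}\label{lem:closed}
The set $R_x$ is closed.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:gromov} to bubbles $\sigma_j$ and points $p_j\to p$ on them. After composing $\psi_j$ with a convergent sequence of rotations of $\bP^1$, we may assume $\psi_j(z)=\rho_jz+z_j$ with $\rho_j>0$. Then each $\sigma_j\circ\psi_j$ is a bubble at $x$. These maps converge in $L^2_\loc(\bC)$ to a non-constant holomorphic sphere through $p$, which is a bubble at $x$ by a diagonal argument.
\end{proof}

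Let $p$ be a limiting value of $f$ at $x$, attained along the radii $r_k$, and suppose that $p\notin R_x$. By Lemma~\ref{lem:closed} there is a Darboux ball $B\ni p$ for $\omega_1$ which is disjoint from $R_x$. We reach a contradiction in three steps.

\medskip\noindent\textbf{Step 1: rescaling.}
Let $L$ be the $t$--axis. Since $x$ is typical, \eqref{eq:tensor} allows us to choose $i_k\to\infty$ so that the maps $F_k=f_{i_k}(r_k\,\cdot\,)$ satisfy
\[
  F_k\to p\ \text{ in }L^2_\loc,\qquad
  |TF_k|^2dy\rightharpoonup\Theta(x)\,\cH^1\lfloor L,\qquad
  \partial_tF_k\to0\ \text{ in }L^2_\loc.
\]
By \eqref{eq:epsreg}, $F_k\to p$ in $C^1_\loc(\bR^3\setminus L)$. The map $F_k$ solves \eqref{eq:fueter} with Hamiltonian term $r_k\nabla H_{i_k}$, for a frame which differs from $(\partial_a)$ by $O(r_k)$ in $C^\infty_\loc$.

Put $\bar\partial F=\partial_2F-I_1\partial_3F$. As $I_3u_2-I_2u_3=I_3(u_2-I_1u_3)$, equation \eqref{eq:solved} shows that $\bar\partial F_k\to0$ in $L^2_\loc$. Let $D\subset\bC$ be the unit disc, let $\cC=(-2,2)\times D$, and write $u_{k,t}=F_k(t,\cdot)|_D$. Define
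\[
  e_k(t)=\int_{\{t\}\times D}|\partial_tF_k|^2+|\bar\partial F_k|^2,
  \qquad
  m_k(t)=-2\int_Du_{k,t}^*\omega_1.
\]
Then $\int_{-3}^3e_k\leq\delta_k^2$ for some $\delta_k\searrow0$. The pointwise identity
\begin{equation}\label{eq:area}
  |Tu|^2=|\bar\partial u|^2-2\omega_1(\partial_2u,\partial_3u)
\end{equation}
for maps on $D$ gives $\int_{\{t\}\times D}|TF_k|^2=m_k(t)+e_k(t)$. By Stokes' theorem and the $C^1$ convergence on $[-2,2]\times\partial D$, the oscillation of $m_k$ on $[-2,2]$ tends to zero. The energy on $\cC$ tends to $4\Theta(x)$, so
\begin{equation}\label{eq:flux}
  m_k\to\Theta(x)>0\quad\text{uniformly on }[-2,2].
\end{equation}

Let $G_k$ be the set of $t\in(-2,2)$ such that $\int_{t-\rho}^{t+\rho}e_k\leq2\rho\delta_k$ for all $\rho\leq1$. For $t\in G_k$ we have $e_k(t)\leq\delta_k$, so $u_{k,t}$ has uniformly bounded energy. By the maximal inequality, $(-2,2)\setminus G_k$ has measure $O(\delta_k)$. Hence the slices outside $G_k$ carry a total energy which tends to zero.

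\medskip\noindent\textbf{Step 2: no energy concentrates over $B\setminus\{p\}$.}
We claim that
\begin{equation}\label{eq:noenergy}
  \int_{\cC}a(F_k)\,|TF_k|^2\to0\qquad\text{for all }a\in C^\infty_c(B\setminus\{p\})\text{ with }a\geq0.
\end{equation}
For $|t|\leq2$, the function $a\circ u_{k,t}$ is supported in $\{|z|\leq\eta_k\}$ for some $\eta_k\to0$. We extend it by zero and first show that
\begin{equation}\label{eq:bmo}
  \sup_{t\in G_k}\|a\circ u_{k,t}\|_{\BMO(\bR^2)}\to0.
\end{equation}

If not, then along a subsequence there are $t_k\in G_k$ and discs $D_{\rho_k}(z_k)$ on which $a\circ u_{k,t_k}$ has mean oscillation at least some $c_0>0$. The bound on the support forces $\rho_k\to0$ and $z_k\to0$. The maps $\sigma_k(z)=u_{k,t_k}(z_k+\rho_kz)$ have bounded energy, and $\|\bar\partial\sigma_k\|_{L^2}\to0$. A subsequence converges, weakly in $W^{1,2}_\loc(\bC)$ and almost everywhere, to a finite energy solution of $\bar\partial\sigma=0$. The function $a\circ\sigma$ has mean oscillation at least $c_0$ on $D$.

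The map $(t,z)\mapsto\sigma(z)$ satisfies the hypotheses of Lemma~\ref{lem:reg}, so $\sigma$ is smooth. By removal of singularities \cite[Chapter 4]{MS12} it extends to a non-constant $(-I_1)$--holomorphic sphere. Furthermore, as $t_k\in G_k$, the maps $\tilde F_k(t,z)=F_k(t_k+\rho_kt,z_k+\rho_kz)$ satisfy
\[
  \int_{(-R,R)\times D_R}|\partial_t\tilde F_k|^2\leq2R\delta_k
\]
for each $R$ and large $k$. Hence $\tilde F_k\to\sigma(z)$ in $L^2_\loc(\bR^3)$, and $\sigma$ is a bubble at $x$. Its image therefore misses $B$, so $a\circ\sigma=0$. This contradiction proves \eqref{eq:bmo}.

Near the support of $a$ we can write $\omega_1=\sum_ldP_l\wedge dQ_l$ with $P_l,Q_l\in C^\infty_c(B\setminus\{p\})$. For $t\in G_k$, \eqref{eq:area} and (H1) give
\[
  \int_{\{t\}\times D}a(F_k)\,|TF_k|^2\leq C\delta_k+C\|a\circ u_{k,t}\|_{\BMO}\int_D|Tu_{k,t}|^2.
\]
This tends to zero uniformly in $t\in G_k$. The other slices are negligible by Step 1, so \eqref{eq:noenergy} holds.

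\medskip\noindent\textbf{Step 3: some slice stays in $B$.}
Choose $\phi\in C^\infty_c(B)$ equal to $1$ near $p$, and put $w_k=\phi\circ F_k-1$. On $\cC$ this function is supported in a shrinking neighborhood of $L$, and $\|w_k\|_{W^{1,2}(\cC)}\to0$ by \eqref{eq:noenergy}.

Let $\alpha_a=d\phi\circ I_a$. Let $(\theta_k^a)$ be the coframe dual to the rescaled frame, and $*_k$ its Hodge star. Applying $d\phi$ to \eqref{eq:solved} and to its cyclic permutations gives
\[
  *_kdw_k=-\sum_a\theta^a_k\wedge F_k^*\alpha_a-r_k\sum_a\alpha_a(\nabla H_{i_k})\,{*_k\theta^a_k}.
\]
Since $d\theta^a_k=O(r_k)$, it follows that
\begin{equation}\label{eq:jacobian}
  d*_kdw_k=\sum_a\theta^a_k\wedge F_k^*d\alpha_a+O\big(r_k(1+|TF_k|)\big).
\end{equation}

The forms $\alpha_a$ have compact support in $B\setminus\{p\}$. So each $d\alpha_a$ is a finite sum of terms $db\wedge dc$ with $b,c\in C^\infty_c(B\setminus\{p\})$. As for $w_k$, the functions $b\circ F_k$ and $c\circ F_k$ tend to zero in $W^{1,2}(\cC)$ and vanish near $[-2,2]\times\partial D$.

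Fix $\chi\in C^\infty_c((-2,2))$ equal to $1$ on $[-1,1]$, and let $W_k=\chi(t)w_k\in C^\infty_c(\cC)$. Multiply $b\circ F_k$ and $c\circ F_k$ by a second cutoff in $t$ which equals $1$ near the support of $\chi$. Then (H1) and (H2) show that $\chi\,\theta^a_k\wedge F_k^*d\alpha_a\to0$ in $\hh$. Thus \eqref{eq:jacobian} yields, for the Euclidean Laplacian,
\[
  (1-\Delta)W_k=\sum_{a,b}\epsilon_k^{ab}\,\partial_a\partial_bW_k+J_k+R_k.
\]
Here $\epsilon^{ab}_k\to0$ in $C^\infty_c(\bR^3)$, $J_k\to0$ in $\hh$, and $R_k$ is supported in $\cC$ and tends to zero in $L^2$. By (H2),
\[
  \|\nabla^2W_k\|_{\hh}\leq o(1)\,\|\nabla^2W_k\|_{\hh}+o(1).
\]
The left side is finite because $W_k$ is smooth, so $\nabla^2W_k\to0$ in $L^1$. Consequently
\[
  \int_{-1}^1\sup_D|w_k(t,\cdot)|\,dt\leq\int_{(-1,1)\times D}|\partial_2\partial_3w_k|\to0.
\]

For large $k$ there is therefore $t_k\in(-1,1)$ with $|w_k(t_k,\cdot)|<1$ on $D$, which implies $u_{k,t_k}(D)\subset B$. But $\omega_1$ is exact on $B$, and $u_{k,t_k}\to p$ in $C^1(\partial D)$. By Stokes' theorem $m_k(t_k)\to0$, contradicting \eqref{eq:flux}. Hence $p\in R_x$. \qed

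\section{The structure of the blow-up locus}

We now prove the two halves of Theorem~\ref{thm:C}.

\subsection{Totally disconnected blow-up loci}

In a compact totally disconnected metric space, every point has arbitrarily small compact open neighborhoods. We test \eqref{eq:balance} on such pieces of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Since $S$ is closed and contains $\sing(f)$, we must find points of $\sing(f)$ arbitrarily close to a given $x_0\in S$. By Theorems~\ref{thm:A} and~\ref{thm:B}, $\xi(x)$ lies in a finite set $\Xi\subset S^2$ for $\nu$--almost every $x$. Choose $\eta\in S^2$ orthogonal to no element of $\Xi$. Take coordinates $y$ with $\partial_a=v_a$ at $x_0$, and put $\ell(y)=\sum_a\eta_ay_a$. There is $\kappa\in(0,\frac12]$ such that, on any small enough neighborhood $U$ of $x_0$,
\[
  \langle\eta,\xi\rangle\,d\ell(v_\xi)\geq2\kappa
  \quad\text{and}\quad|v_\xi|_{\bR^3}\leq2
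  \qquad\text{for all }\xi\in\Xi.
\]
Let $S'\subset U$ be a compact open neighborhood of $x_0$ in $S$, and let $x$ maximize $\ell$ on $S'$. Translate the coordinates so that $x=0$. Then $S\subset\{\ell\leq0\}$ near $x$.

Choose a smooth non-decreasing function $G$ which vanishes on $(-\infty,-2]$ and has $G'\geq1$ on $[-1,0]$. Choose a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
\[
  \Phi(y)=\chi(\ell(y))\,G\Big(\ell(y)-\frac\kappa2\sqrt{1+|y|^2}\Big)
\]
has compact support. Set $\phi_r(y)=r\Phi(y/r)$. For small $r$ we have $\langle\eta,\xi\rangle\,d\phi_r(v_\xi)\geq\kappa G'\geq0$ at $\nu$--almost every point of the support of $\phi_r$. At the points of $S$ with $|y|\leq r/2$, the argument of $G'$ lies in $[-1,0]$. Contracting \eqref{eq:balance} with $\eta$, we obtain
\[
  \frac\kappa2\,\nu\big(\{|y|\leq r/2\}\big)\leq\int_Md\phi_r\wedge f^*\omega_\eta\leq C\int_{B_{Cr}(x)}|Tf|^2.
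\]
If $x\notin\sing(f)$, then both $\nu$ and $|Tf|^2\vol$ have density zero at $x$. This contradicts $\Theta(x)\geq\epsilon_0$, so $x\in\sing(f)\cap U$.
\end{proof}

\begin{prop}\label{prop:charge}
If $S$ is totally disconnected and the distributions $d(f^*\omega_a)$ are measures, then $\nu=0$.
\end{prop}

\begin{proof}
By \eqref{eq:balance}, these measures are supported on $S$ and annihilate all smooth functions which are locally constant near $S$. Such functions are dense in $C^0(S)$. So the measures vanish, and the right side of \eqref{eq:balance} is zero for every $\phi$.

Let $S'$ be a compact open neighborhood of a point $x_0$ in $S$, small enough that $\sum_a\xi_a\,dy_a(v_\xi)\geq\frac12$ on $S'$ in the coordinates above. Take $\phi$ equal to $y_a$ near $S'$ and to $0$ near $S\setminus S'$, and sum \eqref{eq:balance} over $a$. This gives $\nu(S')=0$.
\end{proof}

\subsection{Arcs in the blow-up locus}

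Bellettini--Tian \cite[Theorem 1.3]{BT19} proved a rigidity theorem for Lipschitz pieces of the blow-up locus of triholomorphic maps, away from the singularities of the limit. In dimension three, both the Lipschitz property and the absence of singularities can be arranged by choosing a point of almost minimal density, as in Allard's regularity theory.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
A compact connected set of finite $\cH^1$--measure is arcwise connected \cite[Chapter 3]{Fa85}. So $S$ contains a simple arc $\gamma:[0,l]\to S$ parametrized by arclength. We also write $\gamma$ for its image. Let
\[
  \Theta_0=\inf_{0<s<l}\Theta(\gamma(s))\geq\epsilon_0.
\]
Fix a small $\delta\leq\epsilon_0/8$, and choose $s_0\in(0,l)$ such that $x_0=\gamma(s_0)$ has $\Theta(x_0)<\Theta_0+\delta$. By \eqref{eq:mono} there is $r_1\in(0,\delta)$ such that
\[
  \mu(B_s(y))\leq2s(\Theta_0+2\delta)\qquad\text{for }y\in B_{r_1}(x_0),\ s\leq r_1.
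\]
We may assume that $B_{2r_1}(x_0)$ contains no endpoint of $\gamma$. If in addition $y\in\gamma$, then $\cH^1(\gamma\cap B_s(y))\geq2s$, and $\Theta\geq\Theta_0$ on this set. Therefore
\begin{equation}\label{eq:pinch}
  \mu(B_s(y)\setminus\gamma)\leq4\delta s
  \quad\text{and}\quad
  \cH^1(\gamma\cap B_s(y))\leq\tfrac52s
  \qquad\text{for }y\in\gamma\cap B_{r_1}(x_0),\ s\leq r_1.
\end{equation}
Put $U=B_{r_1/4}(x_0)$.

\medskip\noindent\textbf{Step 1: $f$ is smooth on $U$, and $S\cap U\subset\gamma$.}
Let $y\in U$ and $d=\dist(y,\gamma)$. For $d\leq s\leq r_1/2$, apply \eqref{eq:pinch} with radius $2s$ at a nearest point of $\gamma$. This gives $\mu(B_s(y)\setminus\gamma)\leq8\delta s$. If $d>0$, then in particular $\mu(B_d(y))\leq8\delta d$, and \eqref{eq:mono} gives $\mu(B_s(y))\leq C\delta s$ for all $s\leq d$.

If $\delta$ is small enough, it follows that $\Theta<\epsilon_0$ on $U\setminus\gamma$, so that $S\cap U\subset\gamma$. It also follows that $s^{-1}\int_{B_s(y)}|Tf|^2\leq C\delta\leq\delta_0$ for all $y\in U$ and $s\leq r_1/2$. By Lemma~\ref{lem:reg}, $f$ is smooth on $U$.

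\medskip\noindent\textbf{Step 2: $\gamma^{-1}$ is Lipschitz on $\gamma\cap U$.}
Let $y=\gamma(s_1)$ and $y'=\gamma(s_2)$ lie in $U$, with $s_1<s_2$, and let $d=\dist(y,y')$. By \eqref{eq:pinch}, $\gamma$ has length at most $5d$ inside $B_{2d}(y)$. Suppose that $\gamma([s_1,s_2])$ leaves this ball. Follow $\gamma$ in both directions from $y$, and in both directions from $y'$, until it first exits. This gives four non-overlapping arcs of total length at least $2d+2d+d+d$, which is impossible. So the subarc stays in the ball, and $s_2-s_1\leq5d$.

\medskip\noindent\textbf{Step 3: $\gamma$ is an integral curve near $x_0$.}
Choose the sign of $\xi$ so that $\dot\gamma=v_\xi$ almost everywhere. Since $f^*\omega_a$ is smooth and closed on $U$, equation \eqref{eq:balance} becomes
\[
  \int_0^l\Theta\,\xi_a\,(\phi\circ\gamma)'\,ds=0\qquad\text{for }\phi\in C^\infty_c(U).
\]
The identity extends to Lipschitz $\phi$ with compact support in $U$. Indeed, under mollification of $\phi$ the derivatives $(\phi\circ\gamma)'$ converge weak-$*$ in $L^\infty$.

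Let $J\ni s_0$ be an open interval with $\gamma(\bar J)\subset U$. By Step 2 and Lipschitz extension, every function in $C^\infty_c(J)$ has the form $\phi\circ\gamma$ for such a $\phi$. Hence $\Theta\xi$ is almost everywhere constant on $J$. As $|\xi|=1$ and $\Theta>0$, so is $\xi$. Thus $\gamma|_J$ is an integral curve of $v_\xi$.
\end{proof}

\section{Local solutions and generic avoidance}

It remains to prove Theorem~\ref{thm:D}. Local solutions of \eqref{eq:fueter} come in infinite-dimensional families, so the Fredholm argument of \cite{Rz26} does not apply. We count instead, in the spirit of the entropy method of Kolmogorov and Vitushkin \cite{KT59}. The iteration of an interior estimate over nested domains is borrowed from the theory of low-rank approximation for elliptic equations \cite{BH03}.

\subsection{Reduction to a box}

Given $(x_0,p_0)\in M\times Z$, choose coordinates $x=(t,z)$ on a neighborhood $O$ of $x_0$ in which $v=\partial_t$. Choose coordinates $(y^1,\dots,y^d)$ on a neighborhood $O'$ of $p_0$ with $Z\cap O'=\{y^1=0\}$. Pick $\varphi\in C^\infty_c(X)$ with $\nabla\varphi(p_0)=-\cI(\nabla t(x_0))\nabla y^1(p_0)$, and define
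\[
  V(x,y)=\cI(\nabla t(x))\,\nabla\varphi(y)\in T_yX.
\]
Its first component $V^1$ equals $|\nabla t|^2|\nabla y^1|^2>0$ at $(x_0,p_0)$. Shrink $O$ and $O'$ so that $V^1>0$ on $O\times O'$. Countably many such products cover $M\times Z$.

A \textbf{box} consists of one of these products, a closed cube $Q\subset O$, a closed ball $Q'\subset O'$, and a positive integer $\lambda$. We require the centers and sizes of $Q$ and $Q'$ to be rational, so that there are countably many boxes. After a translation and a dilation we write $Q=[-2,2]^3$; this multiplies $V$ by a positive constant. In these coordinates \eqref{eq:fueter} reads
\[
  \sum_jA_j(x,u)\,\partial_ju=\nabla H(x,u),\qquad A_j=\cI(\nabla x^j).
\]

For a given box, let $\cA\subset\cP$ be the set of $H$ for which there are a $\lambda$--Lipschitz map $u:Q\to Q'$ solving this equation almost everywhere, and a point $z\in[-1,1]^2$, such that
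\[
  u^1(t,z)=0\qquad\text{for }|t|\leq1.
\]
The set $\cA$ is closed, by the Arzel\`a--Ascoli theorem and weak-$*$ compactness of the derivatives. Every $H\in\cP(v,Z)$ belongs to the set $\cA$ of some box: take a small cube around a point of the integral curve.

\subsection{The counting argument}

\begin{prop}\label{prop:count}
Fix a box, a compact manifold $K$, and a family $\fp\in C^\infty(K,\cP)$. Every neighborhood of $0$ in $\cP$ contains a function $h$ such that $\fp(\kappa)+h\notin\cA$ for all $\kappa\in K$.
\end{prop}

\begin{proof}
Our functions $h$ will be supported in a fixed compact set. So it suffices to make $\|h\|_{C^k}$ arbitrarily small for a given $k$. Put $m=k+3$, let $n$ be a large integer, and set $\epsilon=n^{-m}$. Constants below may depend on the box, on $\fp$ and on $m$, but not on $n$.

Fix $b\in C^\infty_c((-\frac12,\frac12))$ with $b(0)=1$, and $\chi\in C^\infty_c(O)$ equal to $1$ on $Q$. For $s=(s_0,\dots,s_{n-1})\in\{0,1\}^n$ define
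\[
  \beta_s(t)=\epsilon\sum_{l=0}^{n-1}s_l\,b(nt-l),
  \qquad
  h_s(x,y)=-\chi(x)\,|\nabla t|^2\,\beta_s'(t)\,\varphi(y).
\]
Then $\|h_s\|_{C^k}\leq Cn^{-2}$. We show that some $h_s$ has the required property once $n$ is large. Suppose not. Then for each $s$ there is $\kappa_s\in K$ with $\fp(\kappa_s)+h_s\in\cA$. Let $u_s$ and $z_s$ be a corresponding solution and point.

\medskip\noindent\textbf{Step 1: removing the perturbation.}
Set
\[
  \hat u_s(x)=u_s(x)-\beta_s(t)\,V(x,u_s(x)).
\]
These maps are uniformly bounded and uniformly Lipschitz, and $|\hat u_s-u_s|\leq C\epsilon$. Since $\cI(\nabla t)^2=-|\nabla t|^2$, on $Q$ we have
\[
  \sum_jA_j(x,u_s)\,\partial_j\big(\beta_sV(x,u_s)\big)
  =\beta_s'\,\cI(\nabla t)V(x,u_s)+O(\epsilon)
  =\nabla h_s(x,u_s)+O(\epsilon).
\]
Hence, almost everywhere on $Q$,
\begin{equation}\label{eq:hat}
  \sum_jA_j(x,u_s)\,\partial_j\hat u_s=\nabla\fp(\kappa_s)(x,u_s)+O(\epsilon).
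\end{equation}

\medskip\noindent\textbf{Step 2: the pigeonhole principle.}
Choose an $n^{-1/4}$--dense set $\cG\subset Q$ with at most $Cn^{3/4}$ points, and a Riemannian metric on $K$. Recorded to accuracy $\epsilon/n$, the data $(\kappa_s,z_s,\hat u_s|_{\cG})$ take at most
\[
  (Cn^{m+1})^{Cn^{3/4}}
\]
values. For large $n$ this is less than $2^n$. So there are $s\neq s'$ such that $w=\hat u_s-\hat u_{s'}$ satisfies
\begin{equation}\label{eq:close}
  \dist(\kappa_s,\kappa_{s'})\leq\frac\epsilon n,\qquad
  |z_s-z_{s'}|\leq\frac\epsilon n,\qquad
  \max_{\cG}|w|\leq\frac\epsilon n.
\end{equation}

\medskip\noindent\textbf{Step 3: $w$ is much smaller than $\epsilon$.}
The operator $P=\sum_jA_j(x,u_s(x))\partial_j$ is uniformly elliptic, with uniformly Lipschitz coefficients. Subtract the equations \eqref{eq:hat} for $s$ and $s'$. The Lipschitz bound on $\hat u_{s'}$ and \eqref{eq:close} give
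\[
  |Pw|\leq C\big(|u_s-u_{s'}|+\epsilon\big)\leq C\big(|w|+\epsilon\big).
\]

Let $q=8m+1$. For $0\leq j\leq q$ put $Q_j=[-1-j/q,\,1+j/q]^3$ and $M_j=\sup_{Q_j}|w|$. The interior $W^{1,6}$ estimate for $P$ and the embedding $W^{1,6}\subset C^{0,1/2}$ yield, for integers $j<q$,
\[
  [w]_{C^{0,1/2}(Q_{j+1/2})}\leq C(M_{j+1}+\epsilon).
\]
For large $n$, each point of $Q_j$ is within $n^{-1/4}$ of a point of $\cG\cap Q_{j+1/2}$. Therefore
\[
  M_j\leq\frac\epsilon n+Cn^{-1/8}(M_{j+1}+\epsilon).
\]
Since $M_q\leq C$, iterating this inequality $q$ times gives
\begin{equation}\label{eq:small}
  M_0\leq Cn^{-1/8}\epsilon+Cn^{-q/8}\leq Cn^{-1/8}\epsilon.
\end{equation}

\medskip\noindent\textbf{Step 4: $w$ has size $\epsilon$ somewhere.}
After interchanging $s$ and $s'$ if necessary, there is $l$ with $s_l=1$ and $s'_l=0$. Consider the point $x=(l/n,z_s)\in Q_0$. There $\beta_s=\epsilon$, $\beta_{s'}=0$ and $u_s^1(x)=0$. Moreover $u^1_{s'}(l/n,z_{s'})=0$, so $|u^1_{s'}(x)|\leq\lambda\epsilon/n$ by \eqref{eq:close}. It follows that
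\[
  |w^1(x)|\geq\epsilon\Big(\min_{Q\times Q'}V^1-\frac\lambda n\Big).
\]
For large $n$ this contradicts \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $K$ be a compact manifold. For each box, the families in $C^\infty(K,\cP)$ which avoid $\cA$ form an open set, because $\cA$ is closed and $K$ is compact. This set is dense by Proposition~\ref{prop:count}. Its intersection over the countably many boxes is residual and consists of families which avoid $\cP(v,Z)$.
\end{proof}

\end{document}
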